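\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\B}{\mathbb B}
\newcommand{\Bs}{\mathbb B\mathrm{mod}^{\mathfrak s}}
\newcommand{\yb}{\mathfrak s}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\id}{id}

\title{Cokernels and connected components\\ in characteristic one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a short proof of the theorem of Connes and Consani that the
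category $\Bs$ of Boolean modules with involution is homological in the sense of
Grandis. A cokernel is the set of connected components of a graph, and a kernel
is a union of components. These two facts replace all uses of duality and of
injective objects. The proof also applies over any idempotent semiring, and to
sheaves on any site. We then give direct proofs of the two other main results of
Connes and Consani: the criterion for a morphism with null kernel to be
injective, whose hypothesis turns out to be necessary, and the computation of a
non-null Ext for the cokernel of the diagonal.
\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the foundations of homological algebra over the Boolean
semifield $\B=\{0,1\}$, as laid down by A.~Connes and C.~Consani in \cite{CC}
with a view to the cohomology of sheaves of $\mathbb R_{\max}$-modules. A
$\B$-module is a commutative monoid in which $x+x=x$. It is ordered by
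$x\le y\iff x+y=y$. There is no subtraction, so one lets an involution stand for
the change of sign, and its fixed points for zero.

\begin{defn}
An object of $\Bs$ is a $\B$-module $M$ with an automorphism $\sigma$ such that
$\sigma^2=\id$. A morphism is a monoid homomorphism commuting with $\sigma$. An
element is {\em null} if it is fixed by $\sigma$, an object is null if all its
elements are, and a morphism is null if all its values are. We write $\cN$ for
the class of null morphisms.
\end{defn}

The main theorem of \cite{CC} is the following. It makes the subquotients,
connecting morphisms and homology sequences of M.~Grandis \cite{Gr} available in
characteristic one.

\begin{thm}[{\cite[Theorems 1.3 and 6.12]{CC}}]\label{introA}
The pair $(\Bs,\cN)$ is a homological category in the sense of Grandis.
\end{thm}

The axioms are recalled in \S\ref{axioms}. The two substantial points are that
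kernels compose and that the homology axiom holds. In \cite{CC} both are proved
by embedding the target of a morphism in an injective object and extending the
morphism. This rests on the duality theory of $\B$-modules, on a monad on $\Bs$,
and on the comparison of injective objects with and without involution
(\cite[\S\S2.2, 5.3, 7.3]{CC}).

Our proof, given in \S\S\ref{components}--\ref{proofA}, starts from the
definitions. For a subobject $E\subset M$, join $x\in M$ to $x+\sigma(e)$
whenever $e\in E$ and $e\le x$. The cokernel $M/E$ is the set of connected
components of this graph. The rule mentions only $x$ and $E$, and not the
ambient object $M$. A kernel $K$ with $E\subset K\subset M$ is a union of
components, so $K/E$ is a subset of $M/E$. Both substantial points follow from
this inclusion.

The closest earlier work is in \cite{CC} itself. Propositions 6.16 and 6.19
there describe normal images and cokernels by means of the relations
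$\xi+u\sim\xi+v$, where $u,v\in E$ and $u+\sigma(u)=v+\sigma(v)$. They come after
the theorem and play no part in its proof. Our Lemma \ref{cokernel} is a variant
of that description. What we add is the use of generating relations which do not
depend on the ambient object, and the deduction of the axioms from them. The
model for this approach is the classical case of commutative monoids and
semimodules with the zero morphisms as null morphisms, where cokernels are given
by Bourne's congruence \cite{Bo}: see \cite[\S1.6.2]{Gr} and \cite{MM}.

Two later papers extend Theorem \ref{introA} in part. Banerjee \cite{Ba} shows
that modules with involution over a finite Heyting algebra form a semiexact
category, which is homological if the algebra is Boolean. Jun, Mincheva and
Rowen \cite{JMR} prove semiexactness for a class of modules with a negation map,
and leave the remaining axioms open. In \S\ref{sheaves} we observe that our proof
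works over every idempotent semiring, hence over every finite Heyting algebra,
and also for sheaves of modules. It uses the idempotency of addition, which is
not assumed in \cite{JMR}.

Connes and Consani single out two further main results, and we reprove these as
well. Neither is needed for Theorem \ref{introA}. For a $\B$-module $M$, let
$M^*=\Hom_\B(M,\B)$, and let $\yb M$ be $M\times M$ with the involution
exchanging the factors.

\begin{thm}[{\cite[Theorem 1.10]{CC}}]\label{introB}
Suppose that $M$ is a finite $\B$-module and that the minimal non-zero elements
of $M^*$ generate $M^*$. Then the monomorphisms of $\Bs$ with source $\yb M$ are
exactly the morphisms with null kernel.
\end{thm}

In \S\ref{injectivity} we derive this from a one-line computation with a coatom,
in place of the theory of orthogonals and normal closures. We also show that the
hypothesis on $M^*$ is necessary.

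Finally, let $\Delta:\B\to\B^2$ be the diagonal, let $q:\yb(\B^2)\to Q$ be the
cokernel of $\yb\Delta=\Delta\times\Delta$, and let $K=\Ker q$.

\begin{thm}[{\cite[Theorem 1.12]{CC}}]\label{introC}
For the internal Hom functor $F=\underline{\Hom}(Q,-)$, the sequence
$K\to\yb(\B^2)\to Q$ fulfills Grandis's condition $(a)$. The value at $K$ of the
right satellite of $F$ is $SF(K)=\Coker F(q)$, and this object is not null.
\end{thm}

The proof in \cite{CC} reduces condition $(a)$ to the endomorphisms of $K$, of
which there are seventy, and analyses their extensions. In \S\ref{diagonal} we
read off $\Coker F(q)$ from its graph and check the condition for all sequences
at once.

Statements of \cite{CC} are numbered as in the arXiv version. They are quoted for
comparison only, and none is used in our proofs.

\section{The homological category $\Bs$}\label{homological}

After recalling the axioms in \S\ref{axioms}, we construct cokernels in
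\S\ref{components} and prove Theorem \ref{introA} in \S\ref{proofA}. The
extension to semirings and sheaves is in \S\ref{sheaves}.

\subsection{The axioms of Grandis}\label{axioms}

We follow \cite[\S1.3]{Gr}. Consider a category with an ideal of null morphisms,
that is, a class stable under composition on either side with arbitrary
morphisms. A {\em kernel} of $f$ is a morphism $\ker f$ such that $f\circ\ker f$
is null and every $g$ with $fg$ null factors uniquely through $\ker f$. A
{\em cokernel} $\cok f$ is defined dually. Kernels and cokernels are also called
{\em normal monomorphisms} and {\em normal epimorphisms}. A morphism $f$ is
{\em exact} if $f=\ker(\cok f)\circ u\circ\cok(\ker f)$ for an isomorphism $u$.

\begin{defn}
The category is {\em semiexact} if it satisfies the first two axioms below, and
{\em homological} if it satisfies all four.
\begin{itemize}
\item[$ex0$.] Each null morphism factors through an object whose identity is
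null.
\item[$ex1$.] Each morphism has a kernel and a cokernel.
\item[$ex2$.] Normal monomorphisms are stable under composition, and so are
normal epimorphisms.
\item[$ex3$.] If $m$ is a normal monomorphism, $q$ is a normal epimorphism and
$\ker q$ factors through $m$, then $qm$ is exact.
\end{itemize}
\end{defn}

We use one standard consequence of $ex1$:
\begin{equation}\label{formal}
m=\ker(\cok m)\ \text{ for every kernel } m,\qquad
q=\cok(\ker q)\ \text{ for every cokernel } q .
\end{equation}
Indeed, if $m=\ker f$ then $f$ factors through $\cok m$. Hence any $g$ with
$(\cok m)g$ null has $fg$ null, and so factors uniquely through $m$. The second
equality is dual.

In $\Bs$, the class $\cN$ is clearly an ideal. A null morphism into $X$ factors
through the null object $X^\sigma$ of fixed points, so $ex0$ holds. A
{\em subobject} is a $\sigma$-stable submonoid. The kernel of $f:M\to X$ is the
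inclusion of the subobject $\Ker f=f^{-1}(X^\sigma)$, and subobjects of this form
are called {\em normal}. Note that $\Ker f\subset\Ker(gf)$, with equality when
$g$ is injective. We put $p(x)=x+\sigma(x)$. This is a projection onto the null
elements, and it commutes with all morphisms.

\subsection{Cokernels as sets of components}\label{components}

\begin{defn}
Let $E\subset M$ be a subobject. The undirected graph $\Gamma_E(M)$ has vertex
set $M$ and edges
\[
\{x,\ x+\sigma(e)\}\qquad (x\in M,\ e\in E,\ e\le x),
\]
loops being allowed. We denote by $M/E$ the set of its connected components.
\end{defn}

\begin{lem}\label{cokernel}
$(i)$~A morphism $f:M\to X$ is constant on each component of $\Gamma_E(M)$ if and
only if $E\subset\Ker f$.\newline
$(ii)$~$M/E$ is a quotient of $M$ in $\Bs$, and $M\to M/E$ is the cokernel of
every morphism with range $E$.
\end{lem}

\begin{proof}
$(i)$~If $f(e)$ is null and $e\le x$, then $f(x+\sigma(e))=f(x)+f(e)=f(x)$.
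Conversely, each $e\in E$ is joined to the null element $e+\sigma(e)$, so $f(e)$
is null if $f$ is constant on components.

$(ii)$~If $e\le x$, then $e\le x+z$ and $\sigma(e)\le\sigma(x)$. Hence the
translations $x\mapsto x+z$ and the involution send edges to edges, and lying in
the same component is a congruence. The universal property is $(i)$.
\end{proof}

\begin{lem}\label{key}
Let $E\subset K\subset M$ be subobjects, with $K$ normal in $M$. Then
$K/E\to M/E$ is a normal monomorphism.
\end{lem}

\begin{proof}
Write $K=\Ker f$. By Lemma \ref{cokernel}, $f$ is constant on each component of
$\Gamma_E(M)$, so $K$ is a union of components. For $x\in K$, the edges
$\{x,x+\sigma(e)\}$ are the same in $\Gamma_E(K)$ as in $\Gamma_E(M)$. Therefore
the components of $\Gamma_E(K)$ are exactly the components of $\Gamma_E(M)$ on
which $f$ takes a null value. In other words, $K/E$ is the kernel of the morphism
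induced by $f$ on $M/E$.
\end{proof}

\subsection{Verification of the axioms}\label{proofA}

\begin{thm}\label{main}
The pair $(\Bs,\cN)$ is a homological category.
\end{thm}

\begin{proof}
We have established $ex0$ and $ex1$. By construction, normal monomorphisms are
injective and normal epimorphisms are surjective.

{\em $ex2$ for monomorphisms.} Let $E$ be normal in $K$, and let $K=\Ker f$ be
normal in $M$. Since $f$ factors through $\pi:M\to M/E$, we have
$\Ker\pi\subset K$. On $K$, the map $\pi$ is $K\to K/E$ followed by the injection
of Lemma \ref{key}. Hence $\Ker\pi=\Ker(K\to K/E)$, which is $E$ by
\eqref{formal}. Thus $E$ is normal in $M$.

{\em $ex2$ for epimorphisms.} This step is formal, and is the same as in
\cite[Lemma 6.10]{CC}. Let $q:L\to M$ and $r:M\to N$ be normal epimorphisms, and
let $g:L\to X$ be null on $\Ker(rq)$. As $\Ker q\subset\Ker(rq)$, we have $g=g'q$
by \eqref{formal}. Then $g'$ is null on $q(\Ker(rq))=\Ker r$, so $g'$ factors
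through $r$. Thus $g$ factors through $rq$, uniquely since $rq$ is surjective.
Hence $rq=\cok(\ker(rq))$.

{\em $ex3$.} Let $m$ be the inclusion of a normal subobject $K\subset M$, and let
$q$ be a normal epimorphism with kernel $E\subset K$. By \eqref{formal} we may
take $q$ to be $M\to M/E$. Then $qm$ is the composite
\[
K\xrightarrow{\ h\ }K/E\xrightarrow{\ k\ }M/E
\]
of a normal epimorphism $h$ and, by Lemma \ref{key}, a normal monomorphism $k$.
It has the same kernel as $h$ because $k$ is injective, and the same cokernel as
$k$ because $h$ is surjective. By \eqref{formal}, $h=\cok(\ker(qm))$ and
$k=\ker(\cok(qm))$. So $qm$ is exact.
\end{proof}

\begin{rem}
The obvious generators of the congruence defining $M/E$ are the pairs
$(z+e,\,z+p(e))$ with $z\in M$ and $e\in E$. They conceal Lemma \ref{key}, since
$z+e$ may lie in $K$ when $z$ does not. Idempotency allows one to replace $z$ by
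$x=z+e$ without changing the pair, and this gives the edges of $\Gamma_E(M)$.
\end{rem}

\subsection{Idempotent semirings and sheaves}\label{sheaves}

A semiring is {\em idempotent} if $1+1=1$. In the next statement, a morphism $f$
is again called null if $\sigma f=f$.

\begin{cor}
The following categories are homological.\newline
$(i)$~The modules over an idempotent semiring $R$, equipped with an $R$-linear
involution.\newline
$(ii)$~The sheaves of $\cO$-modules equipped with an $\cO$-linear involution,
where $\cO$ is a sheaf of idempotent semirings on a small site.
\end{cor}

\begin{proof}
$(i)$~Subobjects are now $\sigma$-stable $R$-submodules. Since $e\le x$ implies
$re\le rx$, multiplication by $r\in R$ sends edges to edges. So $M/E$ is an
$R$-module, and nothing else changes.

$(ii)$~We use two standard facts \cite[Chapters III and IV]{MLM}: sheafification
is a left adjoint which preserves finite limits, and epimorphisms of sheaves of
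sets are stable under pullback.

The subsheaves $X^\sigma$ and $\Ker f$ are equalizers and are computed on
sections. For $E\subset M$, the modules $M(U)/E(U)$ form a presheaf, because
restriction maps send edges to edges. Let $M/E$ be the associated sheaf. By
adjunction, it is the cokernel of every morphism with image sheaf $E$. Suppose
that $E\subset K=\Ker(f:M\to X)$. By the proof of Lemma \ref{key}, $K(U)/E(U)$ is
the kernel of $M(U)/E(U)\to X(U)$ for every $U$. Sheafifying, we find that $K/E$
is the kernel of $M/E\to X$.

The proof of Theorem \ref{main} now applies, with injections and surjections read
as monomorphisms and epimorphisms of sheaves of sets. In particular
$\Ker(rq)\to\Ker r$ is an epimorphism, being a pullback of $q$.
\end{proof}

\section{Null kernels and injectivity}\label{injectivity}

In this section we translate the hypothesis of Theorem \ref{introB} into a
property of coatoms, prove the theorem, and then prove its converse.

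A finite $\B$-module $M$ is a lattice. Let $t$ be its largest element. A
{\em coatom} is a maximal element of $M\setminus\{t\}$. The elements of $M^*$ are
the forms $\phi_c$, $c\in M$, defined by $\phi_c(x)=0\iff x\le c$. The bijection
$c\mapsto\phi_c$ reverses the order and turns meets into sums. So $M^*$ is
generated by its minimal non-zero elements exactly when each element of $M$ is
the meet of the coatoms above it. An element and that meet lie below the same
coatoms, so this is equivalent to
\begin{equation}\label{sep}
\text{for any $x\ne y$ in $M$, some coatom lies above exactly one of $x,y$.}
\end{equation}

The computation in the next lemma occurs, for one particular object, in
\cite[Example 7.18]{CC}.

\begin{lem}\label{coatom}
Let $f:N\to X$ be a morphism of $\Bs$ with null kernel, where $N$ is finite, and
suppose that $f(x)=f(y)$. Then any coatom $c$ with $x\le c$ and $y\not\le c$ is
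null.
\end{lem}

\begin{proof}
The element $c+y$ is the largest element of $N$, so it is null. Hence
$f(c)=f(c+x)=f(c+y)$ is null, and so is $c$.
\end{proof}

The elements of an object correspond to the morphisms from $\yb\B$ to it, so the
monomorphisms of $\Bs$ are the injective morphisms. Part $(i)$ below is therefore
Theorem \ref{introB}. Part $(ii)$ is \cite[Theorem 7.10]{CC}.

\begin{thm}\label{nullkernel}
$(i)$~Let $M$ be a finite $\B$-module satisfying \eqref{sep}. A morphism
$f:\yb M\to X$ has null kernel if and only if it is injective.\newline
$(ii)$~Let $N$ be a finite object of $\Bs$ satisfying \eqref{sep}. A morphism
$f:N\to X$ has null kernel if and only if it is injective on each fiber of $p$.
\end{thm}

\begin{proof}
If $f(x)$ is null then $f(x)=f(p(x))$, and $x$ and $p(x)$ lie in the same fiber
of $p$. This proves ``if'' in both cases. Suppose now that $\Ker f$ is null.

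$(i)$~The coatoms of $\yb M$ are the $(c,t)$ and $(t,c)$, with $c$ a coatom of
$M$. They separate the points of $\yb M$ and none of them is null. By Lemma
\ref{coatom}, $f$ is injective.

$(ii)$~Suppose that $f(x)=f(y)$, $p(x)=p(y)$ and $x\neq y$. After exchanging $x$
and $y$ if necessary, there is a coatom $c$ with $x\le c$ and $y\not\le c$. It is
null by Lemma \ref{coatom}, so $y\le p(y)=p(x)\le p(c)=c$, a contradiction.
\end{proof}

\begin{prop}
If a finite $\B$-module $M$ does not satisfy \eqref{sep}, then some morphism with
source $\yb M$ has null kernel and is not injective.
\end{prop}

\begin{proof}
Consider on $\yb M$ the syntactic congruence of the set of null elements:
$z\equiv z'$ when, for every $w$, the element $z+w$ is null exactly if $z'+w$ is.
It is compatible with $+$ and $\sigma$. If $z\equiv\sigma(z)$, taking $w=z$ shows
that $z$ is null. So the quotient map has null kernel. Now let $y\ne y'$ lie
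below the same coatoms of $M$. Then $y+b=t\iff y'+b=t$ for every $b\in M$, which
says that $(t,y)\equiv(t,y')$.
\end{proof}

\section{Ext for the cokernel of the diagonal}\label{diagonal}

In this section we prove Theorem \ref{introC}. We compute $\Coker F(q)$ in
\S\ref{cokerF}, and identify it with $SF(K)$ in \S\ref{satellite}.

\subsection{The objects $Q$ and $\Coker F(q)$}\label{cokerF}

The object $P=\yb(\B^2)$ is free on two generators $a,b$. We view its elements as
sets of letters from $\{a,\bar a,b,\bar b\}$, where $\bar a=\sigma(a)$,
$\bar b=\sigma(b)$, and addition is union. Its null elements are $0$, $p(a)$,
$p(b)$ and $\tau=p(a)+p(b)$. The range of $\yb\Delta$ is
$D=\{0,a+b,\bar a+\bar b,\tau\}$. In $\Gamma_D(P)$ the sets containing $a+b$ or
$\bar a+\bar b$ are joined to $\tau$, and all other edges are loops. Thus
\[
Q=P/D=\{0,\ a,\ \bar a,\ b,\ \bar b,\ p(a),\ p(b),\ a+\bar b,\ \bar a+b,\ \tau\}.
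\]
Every element of $Q$ other than $\tau$ has a single preimage under $q:P\to Q$,
and $q$ is bijective on null elements. By the universal property of $Q$,
evaluation at $a$ and $b$ gives
\[
F(X)=\underline{\Hom}(Q,X)=\{(x,y)\in X\times X\mid x+y\text{ is null}\},
\]
with addition and involution acting on each coordinate.

Let $E\subset F(Q)$ be the range of $F(q)$, so that $\Coker F(q)=F(Q)/E$. We call
the elements of $E$ {\em liftable}. We call $(x,y)\in F(Q)$ {\em separated} if
$\{p(x),p(y)\}=\{p(a),p(b)\}$. The role of this condition is observed in
\cite[Lemma 9.11]{CC}, by inspection of a list.

\begin{lem}\label{dichotomy}
$(i)$~If $u\in F(Q)$ is not separated, its class in $F(Q)/E$ is null, and hence
equal to the class of $p(u)$.\newline
$(ii)$~If $u\in F(Q)$ is separated, it is alone in its class.
\end{lem}

\begin{proof}
$(i)$~Let $u=(x,y)$. The null elements $p(x)$ and $p(y)$ are comparable, and by
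symmetry we may assume that $p(y)\le p(x)$. If $p(x)\ne\tau$, then $x$ and $y$
lie in the interval $[0,p(x)]$, which is the same object in $P$ and in $Q$, so
$u$ is liftable. If $x=\tau$, then $u$ lifts to $(\tau,Y)$ for any preimage $Y$
of $y$.

There remains the case $x\in\{a+\bar b,\bar a+b\}$. Since $x+y$ is null and $x$
is not, some letter $z$ satisfies $z\le y$ and $z\not\le x$. Then
$\sigma(z)\le x$ and $x+z=\tau$. The liftable pair $(\sigma(z),z)$ lies below
$u$, so $u$ is joined to $(\tau,y+\sigma(z))$, which is liftable.

$(ii)$~By symmetry assume that $p(u)=(p(a),p(b))$. If $u$ is an end of an edge
$\{v,v+\sigma(e)\}$, with $e\in E$ and $e\le v$, then $e\le u$. A lift
$(X,Y)\in F(P)$ of $e$ therefore has $X\subset\{a,\bar a\}$ and
$Y\subset\{b,\bar b\}$. As $X+Y$ is null in $P$, both $X$ and $Y$ are null. So
$e$ is null and the edge is a loop.
\end{proof}

\begin{cor}\label{count}
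$\Coker F(q)$ has $16$ null elements and $12$ non-null elements. The class of
$\id_Q=(a,b)$ is not null.
\end{cor}

\begin{proof}
The null morphism $p$ is constant on components, so the null classes correspond
to the $16$ pairs of null elements of $Q$. By Lemma \ref{dichotomy}, the non-null
classes correspond to the separated pairs which are not null. These are $(a,b)$,
$(a,p(b))$, $(p(a),b)$, their images under $\sigma$, and the six pairs obtained
by exchanging the coordinates.
\end{proof}

\subsection{Condition $(a)$ and the satellite}\label{satellite}

We use the definitions of \cite[\S\S8.2--8.3]{CC}, which adapt
\cite[Chapter 4]{Gr}. A sequence $c:C'\xrightarrow{c'}C\xrightarrow{c''}C''$ is
{\em short doubly exact} if $c'=\ker c''$ and $c''=\cok c'$. We then regard $C'$
as a subobject of $C$. By \eqref{formal}, the sequence
\[
\alpha:\quad K=\Ker q\longrightarrow P\xrightarrow{\ q\ }Q
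\]
is of this kind. A morphism of such sequences is a triple $(v,w,w'')$ making the
two squares commute. By means of $F(w'')$, the object $\Coker F(c'')$ is a
functor of $c$.

{\em Condition $(a)$} for $\alpha$ and $F$ requires that, for every $c$, two
morphisms $c\to\alpha$ with the same first component $v$ induce the same map
$\Coker F(c'')\to\Coker F(q)$.

Fix any small full subcategory $\cS$ of short doubly exact sequences containing
$\alpha$. The {\em right satellite} of $F$ is
\[
SF(X)=\varinjlim_{(c,v)}\ \Coker F(c''),
\]
where $(c,v)$ runs over the comma category of sequences $c\in\cS$ equipped with a
morphism $v:C'\to X$.

\begin{thm}
$(i)$~Condition $(a)$ holds for $\alpha$ and $F$.\newline
$(ii)$~$SF(K)=\Coker F(q)$. In particular $SF(K)$ is not null.
\end{thm}

\begin{proof}
$(i)$~Let $(v,w_j,w_j''):c\to\alpha$, $j=1,2$, be two morphisms. Let
$(x,y)\in F(C'')$, choose preimages $\xi,\eta\in C$ of $x,y$, and put
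$X_j=w_j(\xi)$ and $Y_j=w_j(\eta)$. We must show that the two pairs
$u_j=F(w''_j)(x,y)=(q(X_j),q(Y_j))$ have the same class.

The elements $p(\xi)$, $p(\eta)$ and $\xi+\eta$ lie in $C'$, where $w_1=w_2$. So
$p(X_j)$, $p(Y_j)$ and $X_j+Y_j$ do not depend on $j$. In particular
$p(u_1)=p(u_2)$, and either both $u_j$ are separated or neither is. If neither
is, Lemma \ref{dichotomy}$(i)$ concludes. If both are, the sets $p(X_j)$ and
$p(Y_j)$ are disjoint. Then, as in the proof of \cite[Lemma 9.9]{CC},
\[
X_j=(X_j+Y_j)\cap p(X_j),\qquad Y_j=(X_j+Y_j)\cap p(Y_j),
\]
so that $u_1=u_2$.

$(ii)$~We first show that every $(c,v)$ maps to $(\alpha,\id_K)$. For $\xi\in C$,
the set of $\xi'\in C'$ with $\xi\le\xi'$ contains $p(\xi)$, and we put
\[
w(\xi)=\bigcap\,\{v(\xi')\mid \xi'\in C',\ \xi\le\xi'\}\in P .
\]
The map $w$ extends $v$, is increasing, and commutes with $\sigma$. If a letter
is missing from $w(\xi)$ and from $w(\eta)$, it is missing from some $v(\xi')$
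and some $v(\eta')$ with $\xi\le\xi'$ and $\eta\le\eta'$. It is then missing from
$v(\xi'+\eta')$, hence from $w(\xi+\eta)$. So $w$ is additive. Since $qw$ is null
on $C'$, it induces $w'':C''\to Q$, and $(v,w,w'')$ is the required morphism.

By $(i)$, all morphisms $(c,v)\to(\alpha,\id_K)$ induce one and the same map
$\lambda_{c,v}:\Coker F(c'')\to\Coker F(q)$. These maps therefore form a cocone,
and $\lambda_{\alpha,\id}$ is the identity. Any cocone $\mu$ satisfies
$\mu_{c,v}=\mu_{\alpha,\id}\circ\lambda_{c,v}$, so it factors through $\lambda$,
and the factorization is unique because $\lambda_{\alpha,\id}=\id$. Hence
$\Coker F(q)$ is the colimit. It is not null by Corollary \ref{count}.
\end{proof}

\end{document}
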